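# A short proof of the critical behaviour of four-dimensional weakly self-avoiding walk with contact self-attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauerschmidt, Slade and Wallace proved that the weakly self-avoiding walk on $\mathbb Z^4$ with small contact self-attraction has a critical two-point function decaying like $|x|^{-2}$, and logarithmic corrections to the mean-field behaviour of its susceptibility and correlation lengths. We give a short proof which uses neither the Brydges–Slade renormalisation group theorems nor the results for the walk without attraction. A polymer expansion, with one norm and no perturbation theory, gives crude bounds on the Taylor coefficients of the effective interaction. These bounds close the Polchinski hierarchy, and the sharp asymptotics follow from finitely many differential equations.

## 1 The model and main result

A polymer in a poor solvent avoids overlapping itself but benefits from lying next to itself. We study a lattice model with both effects, in the critical dimension four, when both are weak and the repulsion dominates.

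### 1.1 Definition of the model

Let $X$ be the walk on $\mathbb Z^4$ that starts at $0$ and jumps to each neighbour at rate $1$. Its local times are $L_T^x=\int_0^T\mathbf 1_{X_s=x}\,ds$. For $|\gamma|<\beta$, define the positive-definite quadratic form

$$
\begin{aligned}
U(f)&=\beta\sum_x f_x^2-\frac\gamma8\sum_x\sum_{|e|=1}f_xf_{x+e}\\
&=(\beta-|\gamma|)\sum_xf_x^2+\frac{|\gamma|}{16}\sum_x\sum_{|e|=1}\big(f_x-\operatorname{sgn}(\gamma)f_{x+e}\big)^2 .
\end{aligned}\tag{1.1}
$$

The two-point function, the susceptibility and the correlation length of order $p>0$ are

$$
G_\nu(x)=\int_0^\infty E\big(e^{-U(L_T)}\mathbf 1_{X_T=x}\big)e^{-\nu T}dT,\qquad
\chi(\nu)=\sum_xG_\nu(x),\qquad
\xi_p(\nu)^p=\sum_x|x|^p\frac{G_\nu(x)}{\chi(\nu)} .
$$

The critical point is $\nu_c=\inf\{\nu:\chi(\nu)<\infty\}$.

### 1.2 The main result

Let $\mathsf c_p^p=\int_{\mathbb R^4}|x|^p(1-\Delta_{\mathbb R^4})^{-1}_{0x}\,dx$.

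**Theorem 1.1.** *There is $\beta_*>0$ such that, for $0<\beta<\beta_*$ and $|\gamma|\le\beta^2$, the following hold with constants*

$$A_{\beta,\gamma}=\frac{1+O(\beta)}{4\pi^2},\qquad B_{\beta,\gamma}=\Big(\frac{\beta}{2\pi^2}\Big)^{1/4}(1+O(\beta)).$$

*(i) As $|x|\to\infty$, $\;G_{\nu_c}(x)=A_{\beta,\gamma}|x|^{-2}\big(1+O(1/\log|x|)\big)$.*

*(ii) As $\varepsilon\downarrow0$, $\;\chi(\nu_c+\varepsilon)\sim B_{\beta,\gamma}\,\varepsilon^{-1}(\log\varepsilon^{-1})^{1/4}$.*

*(iii) For every $p>0$, as $\varepsilon\downarrow0$,*

$$\xi_p(\nu_c+\varepsilon)\sim\tilde B_{\beta,\gamma}^{1/2}\,\mathsf c_p\,\varepsilon^{-1/2}(\log\varepsilon^{-1})^{1/8},\qquad \tilde B_{\beta,\gamma}=\frac{B_{\beta,\gamma}}{4\pi^2A_{\beta,\gamma}}.$$

This is [9, Theorem 1.2], with an explicit range for $\gamma$ and with $\beta_*$ independent of $p$. It also contains one correction. In [9], part (iii) is printed with $B_{\beta,\gamma}$ in place of $\tilde B_{\beta,\gamma}$. The two agree up to a factor $1+O(\beta)$, but Remark 5.2 shows that they are not equal. The amplitude $\tilde B$ is the one found for $\gamma=0$ in [8].

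### 1.3 Earlier work and method of proof

For $\gamma=0$ the theorem was proved in [4, 5, 8], using the renormalisation group method of [13] and the dynamical systems theorem of [6]. The proof in [9] checks that the attraction fits that framework, and then adapts those papers. The framework has since been extended in [19]. Above four dimensions, related models with attraction have been treated by the lace expansion [15, 22].

In [13], a single expansion handles large fields and second-order perturbation theory together. We separate the two tasks.

* Section 3 shows that the coefficient of degree $n$ in the effective interaction is $O(g^{n/4})$, where $g$ is the running coupling. The attraction needs only a few lines there.
* For $n=12$ this bound is $O(g^3)$, the error allowed in a second-order calculation. Section 4 can therefore truncate the Polchinski hierarchy. It then finds the critical parameters by a shooting argument in the plane.
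* Section 5 deduces the theorem.

The ingredients have the following sources. The flow equation and its power counting are from [20, 16]. Polymer expansions with finite-range covariances, regulators that ignore affine functions, and nilpotent observables are from [11, 13]. The combinations (2.8) are a version of a change of variables in [13, III]. Analyticity in a strip of width $g^{-1/4}$ goes back to [14]. Renormalising only single blocks is an idea from [1], and corridors around polymers appear in [21]. Fermions are represented by bounded operators as in [18, 2], and the shooting argument is Ważewski's [23].

We use without proof standard facts on Gaussian integration (Section 2.1), the covariance decomposition of [3], Mayer's formula, and the asymptotics of the lattice Green function.

## 2 Integral representation and progressive integration

### 2.1 Boson and fermion fields

Let $\Lambda$ be the torus of side $L^N$, with $L$ a large multiple of $8$. The field $\Phi=(\phi,\bar\phi,\psi,\bar\psi)$ has two commuting and two anticommuting components at each site. A *form* is an even polynomial in $\psi,\bar\psi$ whose coefficients are functions of $\phi,\bar\phi$. Put

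$$\tau_{xy}=\phi_x\bar\phi_y+\psi_x\bar\psi_y,\quad \tau_x=\tau_{xx},\quad \langle q\rangle=\sum_{x,y}q(x-y)\tau_{xy},\quad S_2=\sum_x\tau_x,\quad S_4(E)=\sum_{x\in E}\tau_x^2,$$

and $S_4=S_4(\Lambda)$.

Given a covariance $w$, let $\zeta$ be the Gaussian field in which $\bar\phi_x\phi_y$ and $\bar\psi_x\psi_y$ both have mean $w_{xy}$. Set $(\mathbb E_wH)(\Phi)=\mathbb E\,H(\Phi+\zeta)$. Let $\mathcal L_w$ be the second-order operator that contracts one pair of fields with $w$, and let $\{H,\tilde H\}_w=\mathcal L_w(H\tilde H)-H\mathcal L_w\tilde H-\tilde H\mathcal L_wH$. Then

$$\mathcal L_w\tau_{xy}=0,\qquad\{\tau_{xy},\tau_{x'y'}\}_w=w_{yx'}\tau_{xy'}+w_{y'x}\tau_{x'y}.\tag{2.1}$$

The following facts are standard; see [12] and [7, Chapter 11].

**(a)** $\mathbb E_{w+\tilde w}=\mathbb E_w\mathbb E_{\tilde w}$ and $\partial_t\mathbb E_{w_t}=\mathcal L_{\dot w_t}\mathbb E_{w_t}$. For invertible $w$, $(\mathbb E_wH)(0)$ is the Berezin integral $\int e^{-\langle w^{-1}\rangle}H$.

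**(b)** Call a form *supersymmetric* if it is invariant under phase rotations of $\phi$ and of $\psi$, and is annihilated by $\sum_x(\psi_x\partial_{\phi_x}+\bar\psi_x\partial_{\bar\phi_x}-\phi_x\partial_{\psi_x}+\bar\phi_x\partial_{\bar\psi_x})$. Each $\tau_{xy}$ is supersymmetric. If $H(\Phi,\zeta)$ is jointly supersymmetric and integrable together with its derivatives, then $\mathbb E H(\Phi,\zeta)$ is supersymmetric and equals $H(0,0)$ at $\Phi=0$.

**(c)** For every real $\nu$, the two-point function of the model on $\Lambda$ is $G^N_\nu(a,b)=\int e^{-\langle\nu-\Delta\rangle-U(\tau)}\bar\phi_a\phi_b$.

By inspection, the quadratic part of a supersymmetric form is a linear combination of the $\tau_{xy}$. On constant fields, its quartic part is a multiple of $\tau^2$.

### 2.2 Decomposition of the covariance

Let $m\in(0,1]$ and $D\in[\frac12,2]$. By the construction of [3],

$$w_\infty=(-D\Delta+m^2)^{-1}=\int_1^\infty\dot w_t\,dt,\qquad w_t=\int_1^t\dot w_s\,ds .$$

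Here $\dot w_t$ is positive semi-definite, has the lattice symmetries, vanishes for $|x|_1>t$, and is continuous in $(t,D,m)$ up to $m=0$. For all $\alpha,k$ and $p\in[-\pi,\pi]^4$,

$$|\partial^\alpha\hat{\dot w}_t(p)|\le C_{\alpha,k}\,t^{1+|\alpha|}(1+t|p|+tm)^{-k}.\tag{2.2}$$

We recall the construction. Take an even Schwartz function $f\ge0$ with $\hat f$ supported in $[-1,1]$ and $\int_0^\infty sf(s)\,ds=1$. By Poisson summation,

$$P_s\big(4\sin^2\tfrac\xi2\big)=s\sum_{n\in\mathbb Z}f\big(s(\xi-2\pi n)\big)$$

defines a polynomial $P_s$ of degree at most $s$, and $\int_0^\infty P_s(\lambda)\,ds=1/\lambda$. Set $\dot w_t=\frac19P_{t-1}(\frac19(-D\Delta+m^2))$. The bound (2.2) follows on writing $f(s\xi)$ as a Schwartz function of $s^2\xi^2$. On $\Lambda$ we use the periodised kernels.

By (2.2), $0\le\hat w_t\le\min(Ct^2,\hat w_\infty)$ and $\hat w_\infty-\hat w_t\le Ct^{-2}(|p|+m)^{-4}$. Hence

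$$\mathsf B_t:=\sum_xw_t(x)^2=\frac{\log\min(t,m^{-1})}{8\pi^2D^2}+O(1).\tag{2.3}$$

We also define

$$g_t=\big(\beta^{-1}+\pi^{-2}\log\min(t,m^{-1})\big)^{-1},\qquad\vartheta_t=(1+mt)^{-1}.$$

For $s\le t$ we have $g_t\le g_s\le g_t(1+\beta\log(t/s))$. All constants below are uniform in $t,m,D,\nu,\gamma,N$, in small $\beta$, and in the points $a,b$.

### 2.3 The flow equation

Fix $a\ne b$. Let $\sigma_0,\sigma_a,\sigma_b$ be commuting variables, all of whose products vanish except $\sigma_a\sigma_b$. With $q_0=\nu-m^2-(1-D)\Delta$, put

$$Z_1=e^{-U(\tau)-\langle q_0\rangle-\sigma_0S_2+\sigma_a\bar\phi_a+\sigma_b\phi_b},\qquad Z_t=\mathbb E_{w_t}Z_1.$$

As a formal power series at $\Phi=0$, write

$$-\log Z_t=V+\sigma_0V'-\sigma_aF^a-\sigma_bF^b-\sigma_a\sigma_bF .$$

A prime on a kernel thus means $\partial_\nu$. We write $V_n,F_n$ for the parts of degree $n$, and $V_2=\langle v\rangle$. When $\mathcal L$ or a bracket has no subscript, the covariance is $\dot w_t$. By (a),

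$$\dot V=\mathcal LV-\tfrac12\{V,V\},\qquad \dot F=\mathcal LF-\{V,F\}+\{F^a,F^b\}.\tag{2.4}$$

Gaussian integration by parts gives

$$F^a=\bar\phi_a-\sum_yw_t(a,y)\,\partial V/\partial\phi_y,\tag{2.5}$$

and similarly for $F^b$. Together with (c), it also gives

$$G^N_\nu(a,b)=F_0\big|_{t=\infty},\qquad\hat G^N_\nu=\hat w_\infty-\hat w_\infty^2\,\hat v_\infty.\tag{2.6}$$

We say that the kernels *exist* if their coefficients converge as $N\to\infty$ in every polynomially weighted $\ell^1$ norm (modulo translations, for $V$ and $V'$). The limits then satisfy (2.4)–(2.5). Unless we say otherwise, we work with these limits.

Let $H$ be translation invariant of degree $n$. Write $\hat H(p)$ for the value per site of its multilinear form on plane waves whose momenta sum to zero. We write $H\prec\omega$ if for every $\alpha$ there are $C_\alpha,k_\alpha$ with

$$|\partial^\alpha\hat H(p)|\le C_\alpha\,\omega\,t^{\,n-4+|\alpha|}(1+t|p|)^{k_\alpha}.$$

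In momentum space, $\mathcal L$ is a loop integral and a bracket is multiplication by one propagator. So if $H\prec\omega$ and $\tilde H\prec\tilde\omega$, then (2.2) gives, for every $k$,

$$t\mathcal LH\prec\vartheta^k\omega,\qquad t\{H,\tilde H\}\prec\vartheta^k\omega\tilde\omega,\qquad\{H,\tilde H\}_{w}\prec\omega\tilde\omega.\tag{2.7}$$

For $F_n$ the momenta are unconstrained. We write $F_n\prec_{ab}\omega$ if, for some $C$ and $k$,

$$|\hat F_n(p)|\le C\omega\,e_t\,t^n(1+t|p|)^k,\qquad e_t=\frac{(1+|a-b|/t)^{-4}}{t\min(t,|a-b|)} .$$

Finally, define

$$\Gamma_2=V_2+\tfrac12\{V_2,V_2\}_w,\qquad\Gamma_4=V_4+\{V_4,V_2\}_w.\tag{2.8}$$

The symbol of $\Gamma_2$ is $\Sigma_t=\hat v+\hat w\hat v^2$. Let $u_t$ be the number for which $\Gamma_4-u_tS_4$ vanishes at zero momentum. Initially $\Sigma_1=\hat q_0$ and $u_1=\beta-\gamma$.

## 3 Bounds on the effective interaction

**Proposition 3.1.** *Let $L$ be large, $\beta$ small, and $|\gamma|\le\beta^2$. Suppose that at the times $t=1,L,\dots,L^j$ the kernels of degree at most $12$ exist and*

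$$|u_t/g_t-1|\le\tfrac14,\qquad|\partial^\alpha\Sigma_t(0)|\le g_t^{3/4}t^{|\alpha|-2}\quad(|\alpha|\le2).\tag{3.1}$$

*Then they exist for all $t\le L^{j+1}$, and the convergence is uniform in $t$ and in the parameters obeying this hypothesis. The quantity $\mu_t=t^2\hat v_t'(0)$ is positive, with $C^{-1}(t/s)^{7/4}\le\mu_t/\mu_s\le C(t/s)^{9/4}$ for $s\le t$. For $2\le n\le12$,*

$$V_n\prec g^{n/4},\qquad V_n'\prec g^{(n-2)/4}\mu,\qquad F_n\prec_{ab}g^{(n-2)/4}.\tag{3.2}$$

*The bounds (3.2) without $p$-derivatives also hold on $\Lambda$, if $t\le L^{N-2}$.*

In Sections 3.1–3.4, $C$ is an absolute constant and $C_L$ depends only on $L$. We choose $L$ large, then a constant $\kappa$ small, then a constant $A$ large, and finally $\beta$ small.

### 3.1 Norms

At scale $j\ge0$ set

$$\ell=L^{j+1},\qquad h=g_{L^j}^{-1/4},\qquad\rho=h^{-1/2}.$$

A subscript $+$ refers to scale $j+1$. Note that $1\le h_+/h\le1+C_L\beta$. We always assume $\ell_+\le L^{N-1}$.

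Pave $\Lambda$ by *blocks* of side $\ell$. A *polymer* $X$ is a union of blocks, and $|X|$ is their number. Blocks are adjacent if they touch, even at a corner. Let $X^*$ be the set of sites within sup-distance $\ell/4$ of $X$. Distinct components of $X$ have disjoint such neighbourhoods.

We evaluate forms at fields in which $\phi,\bar\phi$ are independent complex functions and the $\psi_x,\bar\psi_x$ are pairwise anticommuting bounded operators on an arbitrary Hilbert space. Then $|\cdot|$ denotes the operator norm. It is submultiplicative, and Cauchy's estimates apply. A *real* field, written $\phi$, has $\bar\phi$ conjugate to $\phi$ and no fermionic part. For a block $B$, let

$$\|\Phi\|_B=\max_{|\alpha|\le3}\ \max\ \ell^{1+|\alpha|}|\nabla^\alpha\Phi_x| .$$

The inner maximum is over the four components and over all forward differences that involve only sites of $B^*$. Let $[\Phi]_B$ be the same expression with $|\alpha|\in\{2,3\}$. For real $\phi$, put

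$$r_B=1+\frac{\|\phi\|_B}h,\qquad\mathcal N(E)=\frac1{h^2\ell^2}\sum_{x\in E}|\phi_x|^2,\qquad W(X)=\exp\Big(-\mathcal N(X^*)+\kappa\sum_{B\subset X}[\phi]_B^2\Big).$$

We need two elementary inequalities. First, $\phi$ is within $C[\phi]_B$ of an affine function in the norm $\|\cdot\|_B$, and norms on affine functions are equivalent. So for every cube $E\subset B^*$ of side at least $\ell/8$,

$$r_B^2\le C\big(1+\mathcal N(E)+h^{-2}[\phi]_B^2\big).\tag{3.3}$$

Second, let $\tilde gh^4\in[\frac12,2]$ and $\Phi=\phi+\eta$ with $|\eta_x|\le2h/\ell$. With $y=\ell|\phi_x|/h$, the operator $\tau_x^2$ differs from $|\phi_x|^4$ by at most $C(h/\ell)^4(1+y)^3$. Since $-\frac12y^4+C(1+y)^3\le C-10y^2$, every set $E$ satisfies

$$|e^{-\tilde gS_4(E)}|\le\exp\big(C\ell^{-4}\#E-10\,\mathcal N(E)\big).\tag{3.4}$$

Now let $\zeta$ have covariance $w_t-w_{L^j}$, where $L^j\le t\le L^{j+1}$. Its range is at most $\ell$. Write the covariance as a Gram matrix $(k_x,k_y)$. By (2.2), $\|\nabla^\alpha k_x\|\le C_L\ell^{-1-|\alpha|}$ for $|\alpha|\le 7$.

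The fermionic part of $\zeta$ is realised by the anticommuting operators $\mathsf a^*(k_x)+\mathsf b(k_x)$ and $\mathsf a(k_x)-\mathsf b^*(k_x)$ on the Fock space of two fermion species. To add these to a given field, tensor that field with the parity operator. The fermionic expectation is then a partial vacuum expectation, so it does not increase norms. The fermionic part of $\zeta$ has $\|\cdot\|_{B_+}\le C_L$.

The bosonic part $\zeta^{\rm b}$ is a real field. There is $\delta_L>0$ such that, for every polymer $Y$ of scale $j+1$,

$$\mathbb E\exp\Big(\delta_L\sum_{B_+\subset Y}\|\zeta^{\rm b}\|_{B_+}^2\Big)\le2^{|Y|}.\tag{3.5}$$

Indeed, by the discrete Sobolev inequality, $\|\zeta^{\rm b}\|^2_{B_+}$ is bounded by a nonnegative quadratic form of mean at most $C_L$. A small multiple of it therefore has exponential moment at most $2$. The blocks fall into $16$ classes within which these variables are independent, and Hölder's inequality gives (3.5).

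### 3.2 Coordinates

We represent $Z_t$ in the form

$$Z=e^{-Q}\sum_XI(\Lambda\setminus X^*)K(X),\qquad I(E)=e^{-\tilde gS_4(E)},\tag{3.6}$$

$$Q=\langle q\rangle+\sigma_0\lambda_0S_2-\sigma_a\lambda_a\bar\phi_a-\sigma_b\lambda_b\phi_b-\sigma_a\sigma_b\lambda_{ab}.$$

The couplings are real, $\lambda_0,\lambda_a,\lambda_b$ are positive, and $q$ is supported in $|x|_1\le2$. We require $K$ to be an *activity*, which means the following.

* $K(X)$ is the product of $K$ over the components of $X$. It depends only on the field in $X^*$ and has real Taylor coefficients.
* The coefficients of $1$ and $\sigma_0$ are supersymmetric and covariant under block translations. For $X\neq\varnothing$ they vanish at $\Phi=0$.
* $\sigma_a$ occurs in $K(X)$ only if $a\in X^*$, and likewise for $\sigma_b$. Also, $K$ is invariant under the phase rotations when $\sigma_a$ rotates like $\phi$ and $\sigma_b$ like $\bar\phi$.

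Extend the norm by $|\sum_\sigma\sigma H_\sigma|=\sum_\sigma|\sigma||H_\sigma|$, with $|1|=1$ and

$$|\sigma_0|=\frac1{h^2\ell^2\lambda_0},\quad|\sigma_a|=\frac\ell{h\lambda_a},\quad|\sigma_b|=\frac\ell{h\lambda_b},\quad|\sigma_a\sigma_b|=|\sigma_a||\sigma_b|\min\Big(1,\frac{|a-b|}\ell\Big).$$

It remains submultiplicative. The *domain* consists of the fields $\Phi=\phi+\eta$ with $\phi$ real and $\|\eta\|_B<h$ for the blocks concerned. We require $K$ to be holomorphic there. We let $\|K\|$ be the least constant such that, on the domain,

$$|K(X,\Phi)|\le\|K\|\,A^{1-|X|}\,W(X)\qquad(X\text{ connected}).$$

### 3.3 Contraction

Assume that $\|K\|\le\rho$ and $\tilde gh^4\in[\frac23,\frac32]$. Let $x_0$ be the lowest corner of $B^*$. On $B^*$ write $\Phi=\Phi_0+\Phi_1+\Phi_2+\Phi_3$, where $\Phi_k=\sum_{|\alpha|=k}\binom{x-x_0}\alpha\nabla^\alpha\Phi_{x_0}$ for $k\le2$. Set $\Phi^{(s)}=\sum_ks^{k+1}\Phi_k$. Define $\operatorname{Loc}K(B)=cS_4(B)+P(B)$, where

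$$P(B)=\sum_{x\in B}\Big(\sum_{|\alpha|+|\alpha'|\le2}c_{\alpha\alpha'}\nabla_x^\alpha\nabla_y^{\alpha'}\tau_{xy}\big|_{y=x}+\sigma_0c_0\tau_x\Big)+\sigma_ac_a\bar\phi_a+\sigma_bc_b\phi_b+\sigma_a\sigma_bc_{ab}.$$

The coefficients are chosen so that the components $1,\sigma_0,\sigma_a,\sigma_b,\sigma_a\sigma_b$ of $K(B)-\operatorname{Loc}K(B)$, evaluated at $\Phi^{(s)}$, are $O(s^d)$ with $d=5,3,2,2,2$ respectively.

The symmetries of $K$ make this possible. Each of $c,c_0,c_a,c_b,c_{ab}$ is fixed by one Taylor coefficient on constant fields. The $c_{\alpha\alpha'}$ are fixed by matching the quadratic part on the pairs $\binom{x-x_0}{\alpha},\binom{x-x_0}{\alpha'}$. In units of $\ell$, this is a triangular system with bounded entries and unit diagonal. The numbers $c,c_0,c_{\alpha\alpha'}$ do not depend on $B$, and Cauchy's estimates give

$$|c|\le C\rho h^{-4},\quad|c_{\alpha\alpha'}|\le C\rho h^{-2}\ell^{|\alpha|+|\alpha'|-2},\quad|c_i|\le C\rho\lambda_i\ \ (i=0,a,b),\quad|c_{ab}||\sigma_a\sigma_b|\le\rho.\tag{3.7}$$

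The new couplings are defined by $\tilde g_+=\tilde g-c$ and $Q_+=Q-\sum_BP(B)$. At most $16$ blocks have $a\in B^*$, so each of $\lambda_0,\lambda_a,\lambda_b$ changes by a factor $1+O(\rho)$.

**Lemma 3.2.** *On the domain of scale $j+1$,*

$$\Big|\sum_{B\subset B_+}I_+(B_+^*\setminus B^*)\big(K(B)-I_+(B^*)\operatorname{Loc}K(B)\big)\Big|_+\le\frac{C\rho}L\,W_+(B_+).$$

*Proof.* Let $r=r_{B_+}$ and $\theta=2r/L$. On $B^*$ we have $\ell^{1+k}|\nabla^k\Phi|\le2hrL^{-1-k}$. Hence $\|\Phi\|_B\le h\theta$ and $\|\Phi_k\|_B\le Ch\theta^{k+1}$. Put $H=K(B)-\operatorname{Loc}K(B)$. We claim that each component satisfies

$$|\sigma||H_\sigma(\Phi)|\le C\rho\,\theta^d(1+\theta)^4e^{\kappa[\phi]_B^2}.$$

Let $\theta_0$ be a small absolute constant. If $\theta\le\theta_0$, then $\|\Phi^{(s)}\|_B<h$ for complex $|s|\le2\theta_0/\theta$. There $|H|\le C\rho$, so the claim follows from the Schwarz lemma. If $\theta>\theta_0$, it follows from the bound on $K$ and (3.7).

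Next, $|1-I_+(B^*)|\le C\theta^4$, directly if $\theta\le1$ and by (3.4) otherwise. The component $1$ of $\operatorname{Loc}K(B)$ is at most $C\rho\theta^2(1+\theta)^2$, and the others are at most $C\rho(1+\theta)^2$. So each component of $K(B)-I_+(B^*)\operatorname{Loc}K(B)$ is at most $C\rho L^{-d}r^9e^{\kappa[\phi]_B^2}$.

We now sum over $B$ and change to the new weights. Up to absolute constants, the factors are as follows.

| component | number of blocks | ratio of weights | $L^{-d}$ |
|---|---|---|---|
| $1$ | $L^4$ | $1$ | $L^{-5}$ |
| $\sigma_0$ | $L^4$ | $L^{-2}$ | $L^{-3}$ |
| $\sigma_a,\ \sigma_b,\ \sigma_a\sigma_b$ | $1$ | $L$ | $L^{-2}$ |

For $\sigma_a\sigma_b$ we used that a block contributes only if $|a-b|\le3\ell$. Each row has product $L^{-1}$.

It remains to show that $|I_+(B_+^*\setminus B^*)|\,r^9e^{\kappa[\phi]_B^2}\le CW_+(B_+)$. We have $[\phi]_B\le L^{-3}[\phi]_{B_+}$ and $\mathcal N_+(B^*)\le CL^{-4}r^2$. Apply (3.3) to a cube in $B_+^*\setminus B^*$. For large $L$ it gives

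$$r^9e^{\mathcal N_+(B^*)}\le C\exp\big(\mathcal N_+(B_+^*\setminus B^*)+h^{-2}[\phi]_{B_+}^2\big).$$

Since $h^{-2}\le\kappa/2$, the required bound follows from (3.4). ∎

### 3.4 One step

**Lemma 3.3.** *Suppose that $Z_{L^j}$ has the form (3.6) at scale $j$, with*

$$\|K\|\le\rho,\qquad\tilde gh^4\in[\tfrac23,\tfrac32],\qquad|(qf)_x|\le h^{-2}\ell^{-3}\|f\|_B\quad(x\in B).\tag{3.8}$$

*Then, for $L^j\le t\le L^{j+1}$, $Z_t$ has the form (3.6) at scale $j+1$, with couplings $\tilde g_+,Q_+$ and an activity obeying $\|K_+\|_+\le\rho_+$.*

*Proof.* **Reblocking.** Let $X$ be connected. If $|X|\le L/8$, let $\pi X$ be the large block containing the lexicographically first block of $X$. Otherwise let $\pi X$ be the union of the large blocks that meet $X$. In both cases $\pi X$ is connected, and for each $B\subset X$ there is $B_+\subset\pi X$ with $B^*\subset B_+^*$. Moreover,

$$|\pi X|\le|X|/2\qquad\text{if }|X|\ge2.\tag{3.9}$$

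To see this in the second case, tour a spanning tree of $X$ in fewer than $2|X|$ steps. Any $L$ consecutive blocks of the tour meet at most $16$ large blocks, so $|\pi X|\le160|X|/L$. For a general polymer, let $\pi X$ be the union of the $\pi X_i$ over its components $X_i$.

**Definition of $K_+$.** Let $Q(B_+)$ consist of the non-constant terms of $Q$ whose first site lies in $B_+$. Put

$$J(B_+)=Q(B_+,\Phi+\zeta)-Q(B_+,\Phi)+\sum_{B\subset B_+}P(B),$$

$$\delta(B_+,X)=e^{-J(B_+)}I(B_+\setminus X^*,\Phi+\zeta)-I_+(B_+\setminus X^*,\Phi).$$

Then $\sum_{B_+}J(B_+)=Q(\Phi+\zeta)-Q_+(\Phi)$, and therefore

$$Z_{L^j}(\Phi+\zeta)=e^{-Q_+}\sum_XK(X,\Phi+\zeta)\prod_{B_+}\big(I_+(B_+\setminus X^*)+\delta(B_+,X)\big).$$

Expand the product and take the expectation. This gives (3.6) for $Z_t$, with

$$K_+(X_+)=\sum_{X,Y:\ \pi X\cup Y=X_+}I_+\big(X_+^*\setminus(X^*\cup Y)\big)\ \mathbb E\Big(K(X,\Phi+\zeta)\prod_{B_+\subset Y}\delta(B_+,X)\Big).\tag{3.10}$$

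The neighbourhoods of distinct components of $X_+$ are at distance at least $\ell_+/2$, which exceeds the range of $\zeta$. So $K_+$ factorises over components. The other properties of an activity are inherited, by (b).

**The general term.** Let $\Phi$ be in the domain of scale $j+1$. Then $\|\eta\|_B\le h/4$, and the fermionic part of $\zeta$ is also smaller than $h/4$. So $\Phi+s\zeta$ is in the domain of scale $j$ for $s\in[0,1]$. We estimate with the old weights $|\sigma|$, since changing to the new ones costs one factor $C_L$.

Put $R=r_{B_+}+\|\zeta^{\rm b}\|_{B_+}$. By (3.7)–(3.8),

$$|Q(B_+,\Phi+\zeta)-Q(B_+,\Phi)|\le C_Lh^{-1}R^2,\qquad|J(B_+)|\le C_L\rho R^2 .$$

With $E=B_+\setminus X^*$, we have $\delta=e^{\Psi(1)}-e^{\Psi(0)}$, where

$$\Psi(s)=-sJ(B_+)-(\tilde g_++sc)\,S_4(E,\Phi+s\zeta).$$

Each $s$-derivative that falls on $S_4$ gains a factor $h^{-1}=\rho^2$. Hence $|\partial_s\Psi|\le C_L\rho R^4$ and $|\partial_s^2\Psi|\le C_L\rho^2R^4$. By (3.4), $|e^{\Psi(s)}|\le C\exp(C_L\rho R^2-5\mathcal N_+(E))$. Therefore

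$$|\delta(B_+,X)|\le C_L\,\rho\,R^4\,e^{C_L\rho R^2-5\mathcal N_+(E)}.\tag{3.11}$$

When $X=\varnothing$, we have $\partial_s\Psi(0)=-\sum_{B\subset B_+}\operatorname{Loc}K(B)+O(C_L\rho^2R^4)$. Taylor's formula then gives

$$\Big|\delta(B_+,\varnothing)+I_+(B_+)\sum_{B\subset B_+}\operatorname{Loc}K(B)\Big|\le C_L\,\rho^2R^8\,e^{C_L\rho R^2-5\mathcal N_+(B_+)}.\tag{3.12}$$

For the factor $K$, note that $\mathcal N\ge L^2\mathcal N_+$. Also $[\phi]_B^2\le L^{-6}[\phi]_{B_+}^2$ for each of the at most $CL^4$ blocks with $B^*\subset B_+^*$. Consequently

$$W(X,\phi+s\zeta^{\rm b})\le\exp\Big(-5\mathcal N_+(X^*)+\sum_{B_+\subset X_+}\big(\tfrac\kappa2[\phi]_{B_+}^2+C_L(\kappa+\rho)\|\zeta^{\rm b}\|_{B_+}^2\big)\Big).\tag{3.13}$$

The bounds (3.4), (3.11) and (3.13) together provide the factor $e^{-5\mathcal N_+(X_+^*)}$ in each term of (3.10). By (3.3),

$$R^8e^{C_L\rho R^2}\le C_L\exp\big(\mathcal N_+(B_+)+\tfrac\kappa2[\phi]^2_{B_+}+\tfrac12\delta_L\|\zeta^{\rm b}\|^2_{B_+}\big).$$

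Choose $\kappa$ so that $C_L\kappa\le\delta_L/4$ in (3.13), and apply (3.5). Let $n$ be $|Y|$ plus the number of components of $X$. The term $(X,Y)$ in (3.10) is then at most

$$C_L^{|X_+|}\,\rho^n\prod_iA^{1-|X_i|}\;W_+(X_+).$$

There are at most $C_L^{|X_+|}$ terms. Let $X_+$ be connected, and take $A$ large. We use (3.9) in two cases.

* If $n\ge2$, then $\rho^n\prod_iA^{1-|X_i|}\le(\rho A^2)^nA^{-2|X_+|}$. These terms contribute at most $A^4\rho^2$ to $\|K_+\|_+$.
* If $n=1$ and $|X|\ge2$, then $\rho A^{1-|X|}\le\rho A^{1-2|X_+|}$. These terms contribute at most $C_L\rho/A$.

**The leading terms.** The remaining terms have $X_+=B_+$ and $(X,Y)=(B,\varnothing)$ or $(\varnothing,B_+)$. Cauchy's estimate gives

$$|K(B,\Phi+\zeta)-K(B,\Phi)|\le C_L\,\rho\,h^{-1}R\,\sup_{0\le s\le1}W(B,\phi+s\zeta^{\rm b}).$$

Combine this with (3.12), and bound the errors as above. The remaining terms then add up to the expression in Lemma 3.2, with an error at most $C_L\rho^2W_+(B_+)$. Altogether,

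$$\|K_+\|_+\le\big(C/L+C_L/A+C_LA^4\rho\big)\rho\le\rho/2\le\rho_+.\qquad∎$$

### 3.5 Proof of Proposition 3.1

From now on $L,\kappa,A$ are fixed, and constants may depend on them.

**The initial coordinates.** Take $\tilde g=\beta-|\gamma|$, $q=q_0$, $\lambda_0=\lambda_a=\lambda_b=1$ and $\lambda_{ab}=0$. By (1.1), $Z_1$ has the form (3.6) with

$$K(X)=I(X^*)\prod_{B\subset X}(e^{-\Theta(B)}-1),\qquad\Theta(B)=\frac{|\gamma|}{16}\sum_{x\in B}\sum_{|e|=1}\big(\tau_x-\operatorname{sgn}(\gamma)\tau_{x+e}\big)^2.$$

On the domain, the expression being squared is a real number plus an operator of norm at most $Ch^2\ell^{-2}r_B$. Also $|\gamma|h^4\le\beta$. Completing the square gives $|e^{-s\Theta(B)}|\le e^{C\beta r_B^2}$ for $s\in[0,1]$. Hence $|e^{-\Theta(B)}-1|\le C\beta r_B^4e^{C\beta r_B^2}$. By (3.3)–(3.4), $|K(X)|\le(C\beta)^{|X|}W(X)$, so $\|K\|\le\beta^{1/8}=\rho$.

**From coordinates to kernels.** Suppose that $Z_t$ has the form (3.6), with $\|K\|\le\rho$, $\tilde gh^4\le2$, and $\ell$ comparable to $t$. Then $Ze^{Q+\tilde gS_4}$ is the partition function of a gas of non-touching connected polymers, with weights $\tilde K(X)=K(X)/I(X^*)$. On the ball $\{\|\Phi\|_B<h\text{ for all }B\subset X\}$, we have $|\tilde K(X)|\le\rho\,C^{|X|}A^{1-|X|}$ with an absolute constant $C$.

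By Mayer's formula [10], the logarithm of this partition function is the formal series

$$\sum_{k\ge1}\frac1{k!}\sum_{X_1,\dots,X_k}\varphi(X_1,\dots,X_k)\prod_i\tilde K(X_i).$$

Here $\varphi$ is bounded in terms of $k$, and vanishes unless $\bigcup_iX_i$ is connected. Since $\tilde K(X,0)$ is a multiple of $\sigma_a\sigma_b$, only $k\le13$ contributes in degrees up to $12$. The number of connected polymers of a given size containing $B$ grows at most exponentially, and $A$ is large. So, for $n\le12$, the part of degree $n$ of $-\log Z-Q-\tilde gS_4$ is a sum $\sum_XH_n(X)$ over connected polymers, with

$$\sum_{X\supset B}e^{|X|}\sup_{\rm ball}|H_n(X)|\le C\rho.\tag{3.14}$$

Formula (3.10) is local. Hence the couplings do not depend on $N$, and neither does $H_n(X)$ once the torus is much larger than $X$. With (3.14), this proves that the kernels exist, with uniform convergence.

If $x_0\in X$, the function $(x-x_0)^\alpha e^{ipx}$ has norm at most $C\ell(\ell|X|)^{|\alpha|}(1+\ell|p|)^3$ on the blocks of $X$. Evaluate $H_n(X)$ on such functions, using polarisation and Cauchy's estimates. For the $\sigma_a\sigma_b$ component, only polymers with $a,b\in X^*$ contribute, so (3.14) gives exponential decay in $|a-b|/\ell$. We obtain

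$$\big(V-\langle q\rangle-\tilde gS_4\big)_n\prec\rho h^{-n},\qquad(V'-\lambda_0S_2)_n\prec\rho h^{2-n}t^2\lambda_0,\qquad F_n\prec_{ab}\rho h^{2-n}\lambda_a\lambda_b\ \ (n\ge2).\tag{3.15}$$

In particular $\hat v'(0)=\lambda_0(1+O(\rho))$. Since $\lambda_0$ changes by a factor $1+O(\rho)$ per step, the claims about $\mu$ follow.

In the same way, the linear coefficient of $F^a$ on constant fields is $\lambda_a(1+O(\rho))$. By (2.5) it equals $1-\hat w(0)\hat v(0)$. So $\lambda_a$ and $\lambda_b$ are bounded once $V_2\prec g^{1/2}$. Thus (3.2) follows from (3.15) as soon as $\langle q\rangle\prec g^{1/2}$.

**The induction.** Suppose that $Z_{L^j}$ has the form (3.6) with $\|K\|\le\rho$, and that (3.2) holds at $t=L^j$. For $j=0$ this follows from the above and (3.1). By (2.7), $\Gamma_2-V_2\prec g$ and $\Gamma_4-V_4\prec g^{3/2}$. So (3.1) and (3.15) imply that $\tilde gh^4\in[\frac23,\frac32]$ and

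$$|\partial^\alpha\hat q(0)|\le C\rho\,h^{-2}\ell^{|\alpha|-2}\qquad(|\alpha|\le2).$$

Summing (3.7) over the earlier scales gives $\|q\|_1\le C(j+1)\beta^{5/8}\le C\beta^{1/8}h^{-2}\ell$.

Now expand $f$ about $x$ to second order, with a remainder of order $\nabla^3f$. The last two bounds give the last condition in (3.8). They also give $\langle q\rangle\prec g^{1/2}$, and by (3.7) the same holds for $q_+$. Lemma 3.3 therefore applies, and (3.15) yields (3.2) for $L^j\le t\le L^{j+1}$. ∎

## 4 Existence of critical parameters

### 4.1 The flow to second order

By the lattice symmetries, the gradient of $\Sigma_t$ at $0$ vanishes and its Hessian is $2y_t$ times the identity, for a number $y_t$. Given $M\ge1$, let

$$b_0(t)=M\int_t^\infty\vartheta_sg_s\frac{ds}{s^3}\le Mg_tt^{-2},\qquad b_2(t)=M\int_t^\infty\vartheta_sg_s^2\frac{ds}s\le CMg_t,$$

and set $\mathcal Y_t=\big(\Sigma_t(0)/b_0(t),\,y_t/b_2(t)\big)$.

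**Proposition 4.1.** *Let $\beta$ be small depending on $M$. Suppose that on an interval $[1,T]$ the kernels exist, $|u_t/g_t-1|\le\frac14$ and $|\mathcal Y_t|_\infty\le2$. Then, on this interval, with $C$ independent of $M$,*

$$|t\dot\Sigma(0)|\le C\vartheta gt^{-2},\qquad|t\dot y|\le C\vartheta g^2.\tag{4.1}$$

*With constants depending on $M$, we also have $V_2\prec g$, $\;u_t=g_t(1+O(\beta))$, and*

$$\dot u=-8u^2\dot{\mathsf B}+O(\vartheta g^3/t),\qquad\partial_t\log\Sigma'(0)=-2u\dot{\mathsf B}+O(\vartheta g^2/t).\tag{4.2}$$

*Proof.* The hypothesis implies (3.1), so (3.2) holds. We use the following rule.

> **Integration rule.** Let $H$ have degree $n$, with $t\dot H\prec\omega$, and with $H\prec\omega$ at $t=1$. If $\omega=g^k$, then integration in $t$ gives the bound required for $H\prec\omega$ whenever $n+|\alpha|>4$. If $\omega=g^k\mu$, it does so whenever $n+|\alpha|>2$. If the remaining derivatives obey their bounds at $p=0$, then $H\prec\omega$ by Taylor's theorem.

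The rule holds because in each case the integrand, with respect to $ds/s$, grows at least like $s^{1/2}$.

Write $H\prec'g^k$ if $H\prec g^k$ and $H'\prec g^{k-1}\mu$. This relation obeys (2.7) and the integration rule. By (3.2), $V_n\prec'g^{n/4}$.

**Improving the bounds.** Equation (2.4) gives $t\dot V_2\prec g$. The derivatives of $\hat v$ of order at most two at $p=0$ are controlled by $\mathcal Y$ and by $\Gamma_2-V_2\prec g$. So $V_2\prec g$. Since $V_2'\prec\mu$, we have $V_2\prec'g$.

For $n=6,8,10$, (2.4) gives $t\dot V_n\prec'g^{(n+2)/4}$, and $V_n$ vanishes initially. Hence $V_6\prec'g^2$, $V_8\prec'g^{5/2}$ and $V_{10}\prec'g^3$. Inserting these into the equation for $V_8$ gives $V_8\prec'g^3$. We also obtain $t\dot V_4\prec'\vartheta g^2$ and $t(\dot V_2-\mathcal LV_4)\prec'\vartheta g^2$.

By (2.4) and (2.8),

$$\dot\Gamma_2=\mathcal LV_4+\{\dot V_2,V_2\}_w,\qquad\dot\Gamma_4=\mathcal LV_6+\{\dot V_4,V_2\}_w+\{V_4,\dot V_2\}_w.\tag{4.3}$$

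Thus $t\dot\Gamma_4\prec'g^2$. At $t=1$, $\Gamma_4-uS_4$ is of order $|\gamma|\le\beta^2$. It follows that

$$t\dot u\,S_4\prec'g^2,\qquad V_4-uS_4\prec'g^2,\qquad|u'|\le Cg\mu .$$

Now let $H=V_6+\frac12u^2\{S_4,S_4\}_w$. Then

$$\dot H=\mathcal LV_8-\{V_6,V_2\}-\tfrac12\big(\{V_4,V_4\}-u^2\{S_4,S_4\}\big)+u\dot u\{S_4,S_4\}_w .$$

So $t\dot H\prec'g^3$, and hence $H\prec'g^3$.

**The second-order terms.** From (2.1) we compute $\mathcal LS_4=2\dot w_{00}S_2$, and

$$\tfrac12\{S_4,S_4\}_w=4\sum_{x,y}w_{xy}\tau_x\tau_{xy}\tau_y,\qquad\{S_4,V_2\}_w=2\sum_{x,y}(w*v)_{xy}\,\tau_x(\tau_{xy}+\tau_{yx}).$$

Let $\mathcal T_{xy}=2\tau_x\tau_y+\tau_{xy}^2+\tau_{xy}\tau_{yx}$. One more contraction gives

$$\tfrac12\mathcal L\{S_4,S_4\}_w=\{S_4,\mathcal LS_4\}_w+4\sum_{x,y}w_{xy}\dot w_{xy}\mathcal T_{xy},$$

$$\mathcal L\{S_4,V_2\}_w=\{\mathcal LS_4,V_2\}_w+4(w*v*\dot w)(0)\,S_2 .$$

In (4.3), substitute $V_6=H-\frac12u^2\{S_4,S_4\}_w$ and $\mathcal LV_4=\mathcal L\Gamma_4-\mathcal L\{V_4,V_2\}_w$. Inside the brackets, replace $V_4$ by $uS_4$ and $\dot V_2$ by $u\mathcal LS_4$. The brackets cancel, and we are left with

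$$\dot\Gamma_4=-4u^2\sum_{x,y}w_{xy}\dot w_{xy}\mathcal T_{xy}+t^{-1}\mathcal E_4,\tag{4.4}$$

$$\dot\Gamma_2=\mathcal L\Gamma_4-4u\,(w*v*\dot w)(0)\,S_2+t^{-1}\mathcal E_2,\tag{4.5}$$

where $\mathcal E_2,\mathcal E_4\prec'\vartheta g^3$.

**Consequences.** On constant fields $\mathcal T=4\tau^2$, so (4.4) at zero momentum is the first equation in (4.2). Integrating it gives

$$u_t^{-1}=(\beta-\gamma)^{-1}+8\mathsf B_t+O\big(1+\log(\beta/g_t)\big).\tag{4.6}$$

Since $1-D=y_1=O(M\beta)$, (2.3) and (4.6) give $u_t=g_t(1+O(\beta))$.

The main term of (4.4), multiplied by $t$, is $\prec g^2$ with constants independent of $M$. By the integration rule, $\Gamma_4-uS_4\prec g^2$ with constants of the form $C+C_M\beta$. Insert this into (4.5). Multiples of $S_2$, including $\mathcal LS_4$, do not contribute to $y$. This proves (4.1).

Finally we differentiate in $\nu$. From (4.4) and $|u'|\le Cg\mu$, we get $t\dot\Gamma_4'\prec g^2\mu$, and hence $\Gamma_4'\prec g^2\mu$. Also $t\dot V_2'\prec g\mu$ and $\Sigma'(0)=\hat v'(0)(1+O(g))$, so $V_2'-\Sigma'(0)S_2\prec g\mu$. The $\nu$-derivative of (4.5) at $p=0$ is therefore

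$$\dot\Sigma'(0)=\Big(-4u\sum_xw(x)\dot w(x)+O(\vartheta g^2/t)\Big)\Sigma'(0).$$

This is the second equation in (4.2). ∎

### 4.2 Critical parameters

Fix $M=2C$, with $C$ as in (4.1), and take $\beta$ small.

**Proposition 4.2.** *For every $m\in(0,1]$ there are $\nu(m)=m^2+O(\beta)$ and $D(m)=1+O(\beta)$ for which the hypotheses of Proposition 4.1 hold for all $T$.*

*Proof.* We parametrise $(\nu,D)$ by the point

$$\mathcal Y_1=\Big(\frac{\nu-m^2}{b_0(1)},\frac{1-D}{b_2(1)}\Big)\in[-1,1]^2 .$$

The kernels on $\Lambda$ are continuous in $(t,\nu,D)$. By Proposition 3.1 and induction on $j$, the parameters for which (3.1) holds strictly at $1,\dots,L^j$ form a relatively open set. On that set the limiting kernels are continuous for $t\le L^{j+1}$. Proposition 4.1 improves its own hypothesis on $u$. So its hypotheses persist until $|\mathcal Y_t|_\infty$ reaches $2$.

By (4.1), $|\dot\Sigma(0)|\le\frac12|\dot b_0|$ and $|\dot y|\le\frac12|\dot b_2|$. Hence a coordinate of $\mathcal Y$ whose modulus is at least $1$ has strictly increasing modulus.

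Suppose that $|\mathcal Y_t|_\infty$ reaches $1$ for every starting point. The first time $T$ at which it does so is then continuous in $\mathcal Y_1$. The map $\mathcal Y_1\mapsto\mathcal Y_T$ is a retraction of the square onto its boundary, which is impossible. So some starting point has $|\mathcal Y_t|_\infty<1$ for all $t$. ∎

## 5 Conclusion of the argument

From now on $\nu=\nu(m)$ and $D=D(m)$. A subscript $\infty$ on a kernel denotes the limit $t\to\infty$ of the infinite-volume kernel. Since $V_2\prec g$, we have $\hat v_\infty(0)=0$, and hence $\hat v_\infty'(0)=\Sigma'_\infty(0)$.

### 5.1 The infinite-volume limit

**Lemma 5.1.** *The identities (2.6) hold on $\mathbb Z^4$, and*

$$\chi(\nu(m))=m^{-2},\qquad\chi'(\nu(m))=-m^{-4}\,\Sigma'_\infty(0).\tag{5.1}$$

*Moreover, $\nu(m)$ increases continuously with $m$, and $\nu(m)\downarrow\nu_c$ as $m\downarrow0$.*

*Proof.* Fix $m$. Then $\hat{\dot w}_t$ decays faster than any power of $t$, uniformly in $p$. Up to the time $t_N=L^{N-2}$, the kernels on $\Lambda$ are bounded by a power of $t$. So by (2.4) the quantities $\hat v,\hat v',F_0$ on $\Lambda$ change by $O(1/t)$ between the times $t$ and $t_N$, uniformly in $N$.

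At time $t_N$ the torus consists of $L^4$ blocks. By (3.6)–(3.8), $Z_{t_N}$ is bounded on the domain by $t_N^C\exp(C\sum_B\|\phi\|_B^2)$. The remaining covariance $w_\infty-w_{t_N}$ has operator norm $O(t_N^{-k})$ for every $k$. By Cauchy's estimate, $Z_\infty-Z_{t_N}=O(t_N^{-k})$ for every $k$ on the ball of radius $h/2$. The same then holds for the changes in $\hat v,\hat v',F_0$. So for these three quantities the limits $N\to\infty$ and $t\to\infty$ commute.

By (2.6), the torus susceptibility $\chi_N$ and its derivative $\chi_N'$ converge to the right-hand sides in (5.1).

On the walk side, $e^{-U}\le1$, and at a fixed time $T$ the torus weight equals the weight on $\mathbb Z^4$ once $N$ is large. The uniform bound on $\chi_N'$ controls the tails of the $T$-integrals. Hence $G^N(a,b)$, $\chi_N$ and $\hat G^N(p)$ converge to their counterparts on $\mathbb Z^4$, the last for a dense set of $p$. This proves (2.6) and $\chi(\nu(m))=m^{-2}$.

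The function $\chi$ is continuous and strictly decreasing where it is finite. So $\nu(m)$ is continuous and strictly increasing. As $m\downarrow0$ it has a finite limit, at which $\chi=\infty$, and this limit is therefore $\nu_c$. Finally, the uniform bound on $\chi_N(\nu(m/2))$ controls the tails of $\chi_N'(\nu(m))$, so $\chi_N'\to\chi'$. ∎

### 5.2 The two-point function

Let $x=b-a$. We have $V_n\prec g$ for all $n\le12$. Consider the part of degree $k$ of $F^a-\bar\phi_a$, evaluated on plane waves centred at $a$. By (2.5), its derivative $\partial^\alpha$ is at most $Cg\,t^{k-1+|\alpha|}$ times a polynomial in $t|p|$. The same holds for $F^b-\phi_b$.

The bracket $\{F^a,F^b\}$ is an integral over one momentum, with phase $e^{ip\cdot x}$. Integrating by parts four times, we obtain

$$t\big(\{F^a,F^b\}-\dot w(x)\big)_n\prec_{ab}g\qquad(n=0,2,4).$$

The operations $t\mathcal L$ and $t\{V,\cdot\}$ act on $\prec_{ab}$ as in (2.7). For $n\ge2$ and $s\le t$ we have $s^ne_s\le C(s/t)t^ne_t$. So $t\dot F_n\prec_{ab}g$ implies $F_n\prec_{ab}g$.

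By (3.2), $F_6\prec_{ab}g$ and $F_2,F_4\prec_{ab}1$. Equation (2.4) now gives $F_4\prec_{ab}g$, then $F_2\prec_{ab}g$, and then $|\dot F_0-\dot w(x)|\le Cg_te_t/t$. Integration yields

$$|G_{\nu(m)}(x)-w_\infty(x)|\le C\,g_{|x|}\,|x|^{-2}.$$

Let $m\downarrow0$ along a sequence on which $D(m)$ tends to a limit $D_c$. By monotone convergence,

$$G_{\nu_c}(x)=D_c^{-1}(-\Delta)^{-1}(x)+O\big(|x|^{-2}/\log|x|\big).$$

Since $(-\Delta)^{-1}(x)=(4\pi^2|x|^2)^{-1}+O(|x|^{-4})$ [17], this proves (i) with $A_{\beta,\gamma}=1/(4\pi^2D_c)$. It also shows that $D_c$ does not depend on the sequence, so $D(m)\to D_c=1+O(\beta)$.

### 5.3 The susceptibility

Let $\Xi_t=\log\big(\Sigma_t'(0)\,(u_1/u_t)^{1/4}\big)$, so that $\Xi_1=0$. By (4.2), $|t\dot\Xi|\le C\vartheta g^2$. Hence $|\Xi_\infty-\Xi_t|\le Cg_t$, and in particular $\Xi_\infty=O(\beta)$.

For fixed $t$, $\Xi_t$ converges as $m\downarrow0$. Indeed, $(\nu(m),D(m))$ converges, the kernels on $\Lambda$ are continuous up to $m=0$, and the limit $N\to\infty$ is uniform. Since $\lim_{m\downarrow0}g_t\le\pi^2/\log t$, it follows that $\Xi_\infty$ also converges, to a limit $\Xi_c=O(\beta)$.

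By (2.3) and (4.6), $u_\infty^{-1}\sim(2\pi^2D_c^2)^{-1}\log m^{-2}$. By (5.1), $m^2=1/\chi(\nu)$ has $\nu$-derivative $\Sigma_\infty'(0)$. Therefore

$$\frac{d\nu}{dm^2}\sim B_{\beta,\gamma}(\log m^{-2})^{1/4},\qquad B_{\beta,\gamma}=e^{-\Xi_c}\Big(\frac{\beta-\gamma}{2\pi^2D_c^2}\Big)^{1/4}.$$

Integrating gives $\varepsilon=\nu-\nu_c\sim B_{\beta,\gamma}\,m^2(\log m^{-2})^{1/4}$. Since $\chi=m^{-2}$, this proves (ii).

### 5.4 The correlation length of order $p$

Use $V_2\prec g$ at time $1/m$. At later times use $t\dot V_2\prec\vartheta^kg$, with $k$ large depending on $\alpha$. For $z$ in a compact subset of $\mathbb R^4$ and every $\alpha$, we find

$$\big|\partial_z^\alpha\big(m^{-2}\hat v_\infty(mz)\big)\big|\le C_\alpha\,g_{1/m}\longrightarrow0\qquad(m\downarrow0).$$

Let $X_m$ have distribution $G_{\nu(m)}/\chi$. By (2.6), the characteristic function $m^2\hat G(mz)$ of $mX_m$ is smooth. It converges to $(1+D_c|z|^2)^{-1}$ locally uniformly, with all its derivatives.

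Thus $mX_m$ converges in distribution and has bounded moments of every even order. All its absolute moments therefore converge, which gives $\xi_p\sim\mathsf c_pD_c^{1/2}m^{-1}$. Since $m^{-2}=\chi$ and $D_c=1/(4\pi^2A_{\beta,\gamma})$, part (iii) follows from (ii). This completes the proof of Theorem 1.1. ∎

**Remark 5.2.** We check that $D_c=\tilde B_{\beta,\gamma}/B_{\beta,\gamma}$ differs from $1$. By (4.4) and the integration rule,

$$\Gamma_4-uS_4+2u^2\sum_{x,y}\big(w_{xy}^2-\mathsf B\mathbf 1_{x=y}\big)\mathcal T_{xy}\prec g^3+\beta^2/t .$$

By (2.1), the non-local part of $\mathcal L\mathcal T_{xy}$ is $\dot w_{xy}(4\tau_{xy}+2\tau_{yx})$. So (4.5) gives

$$\dot y=2u^2\,\partial_t\sum_xx_1^2w_t(x)^3+O\big(\vartheta(g^3+\beta^2/t)/t\big).$$

By (2.2) and the Green function asymptotics, the sum equals $(128\pi^4D^3)^{-1}\log\min(t,m^{-1})+O(1)$. Also $y_1=1-D$ and $y_\infty=0$. Integrate by parts in $t$, use $u=g(1+O(\beta))$, and let $m\downarrow0$. The result is

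$$D_c=1+\frac{\beta}{64\pi^2}+O(\beta^2).$$

## References

1. S. Adams, S. Buchholz, R. Kotecký and S. Müller. Cauchy–Born rule from microscopic models with non-convex potentials. arXiv:1910.13564.
2. S. Albeverio, L. Borasi, F.C. De Vecchi and M. Gubinelli. Grassmannian stochastic analysis and the stochastic quantization of Euclidean fermions. arXiv:2004.09637.
3. R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. *Probab. Theory Related Fields* **157**:817–845 (2013).
4. R. Bauerschmidt, D.C. Brydges and G. Slade. Critical two-point function of the 4-dimensional weakly self-avoiding walk. *Commun. Math. Phys.* **338**:169–193 (2015).
5. R. Bauerschmidt, D.C. Brydges and G. Slade. Logarithmic correction for the susceptibility of the 4-dimensional weakly self-avoiding walk: a renormalisation group analysis. *Commun. Math. Phys.* **337**:817–877 (2015).
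6. R. Bauerschmidt, D.C. Brydges and G. Slade. Structural stability of a dynamical system near a non-hyperbolic fixed point. *Ann. Henri Poincaré* **16**:1033–1065 (2015).
7. R. Bauerschmidt, D.C. Brydges and G. Slade. *Introduction to a Renormalisation Group Method*. Springer (2019).
8. R. Bauerschmidt, G. Slade, A. Tomberg and B.C. Wallace. Finite-order correlation length for 4-dimensional weakly self-avoiding walk and $|\varphi|^4$ spins. arXiv:1511.02790.
9. R. Bauerschmidt, G. Slade and B.C. Wallace. Four-dimensional weakly self-avoiding walk with contact self-attraction. arXiv:1610.08573.
10. D.C. Brydges. A short course on cluster expansions. Les Houches lectures (1984).
11. D.C. Brydges. Lectures on the renormalisation group. IAS/Park City Mathematics Series **16** (2009).
12. D.C. Brydges, J.Z. Imbrie and G. Slade. Functional integral representations for self-avoiding walk. *Probab. Surveys* **6**:34–61 (2009).
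13. D.C. Brydges and G. Slade. A renormalisation group method, I–V (part III with R. Bauerschmidt). *J. Stat. Phys.* **159**:421–667 (2015).
14. K. Gawędzki and A. Kupiainen. Massless lattice $\varphi^4_4$ theory: rigorous control of a renormalizable asymptotically free model. *Commun. Math. Phys.* **99**:197–252 (1985).
15. A. Hammond and T. Helmuth. Self-attracting self-avoiding walk. arXiv:1712.07673.
16. G. Keller, C. Kopper and M. Salmhofer. Perturbative renormalization and effective Lagrangians in $\Phi^4_4$. *Helv. Phys. Acta* **65**:32–52 (1992).
17. G.F. Lawler and V. Limic. *Random Walk: A Modern Introduction*. Cambridge University Press (2010).
18. K. Osterwalder and R. Schrader. Euclidean Fermi fields and a Feynman–Kac formula for boson–fermion models. *Helv. Phys. Acta* **46**:277–302 (1973).
19. J. Park. A renormalisation group map for short- and long-ranged weakly coupled $|\varphi|^4$ models in $d\ge4$ at and above the critical point. arXiv:2511.03495.
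20. J. Polchinski. Renormalization and effective Lagrangians. *Nucl. Phys. B* **231**:269–295 (1984).
21. H. Shen. A renormalization group method by harmonic extensions and the classical dipole gas. arXiv:1311.2305.
22. D. Ueltschi. A self-avoiding walk with attractive interactions. *Probab. Theory Related Fields* **124**:189–203 (2002).
23. T. Ważewski. Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires. *Ann. Soc. Polon. Math.* **20**:279–313 (1947).
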